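\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary (Convexity defect)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hx}{{\hat x}}

\title{A short proof of the distortion theorem for inverse branches of endomorphisms of $\Pj^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Berteloot--Dupont distortion theorem, which linearizes the typical inverse branches of a holomorphic endomorphism of $\Pj^k$. The changes of coordinates come from one linear projection in a space of jets, followed by one geometrically convergent series. No resonance is examined and no homological equation is solved.
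\end{abstract}

\section{Introduction}

Consider a holomorphic endomorphism $f$ of $\Pj^k$ of degree $d\ge 2$. Its equilibrium measure $\mu$ is ergodic and has positive Lyapunov exponents, see \cite{BrD,DS}. Typical inverse branches of $f^n$ are therefore contracting, but for $k\geq 2$ there is no Koebe theorem to describe their shape. Berteloot and Dupont \cite{BeD} showed that these branches are linear in coordinates whose distortion grows at a small exponential rate.

Our purpose is to reach their theorem by a shorter route. The proof in \cite{BeD} shifts the Lyapunov spectrum to destroy its resonances. It then removes the nonlinear terms degree after degree, solving a homological equation for each monomial and shrinking the domains at each stage. It builds on the normal forms of \cite{JV,BDM}, and the recent fibered version \cite{G} follows the same strategy.

We replace this construction by the following observation. The conjugacy equation is \emph{linear} in the unknown change of coordinates, so it defines a linear cocycle on jets. Decompose the identity map along the Oseledec splitting of this cocycle and discard the expanding part. What remains grows slowly and is still tangent to the identity, which is all we need. The exponents of this cocycle are never computed. The only non-elementary tool is the Oseledec--Pesin reduction, which \cite{BeD} also uses.

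The multiplicative ergodic theorem has been applied to jets before, in the theory of polynomial normal forms, see \cite[Chapter 8]{A} and \cite{M}. Closest to our argument is the work of Brown, Eskin, Filip and Rodriguez Hertz \cite{BEFR}, who single out jets of parametrizations tangent to the identity by intersecting with the Oseledec subspace of non-positive exponents. Trading resonances for slowly growing coordinates is the idea of \cite{BeD}, and has an ancestor in Lyapunov's first method. The adapted charts of Section~2 are Pesin's, and the passage from jets to maps is the classical limit argument of Koenigs, whose non-autonomous forms appear in \cite{JV,BDM} and \cite[Theorem A.1]{AAM}. We include proofs of these last two steps.

\medskip

We keep the notation of \cite{BeD}. Let $X$ be the set of full orbits $\hx=(x_n)_{n\in\Z}$ of $f$ which avoid the critical set, and let $\tau:X\to X$ be the shift $(\tau\hx)_n=x_{n-1}$. The measure $\mu$ lifts to an ergodic $\tau$-invariant probability measure $\hat\mu$ on $X$. We write $f^{-n}_\hx$ for the local inverse of $f^n$ taking $x_0$ to $x_{-n}$. A function $\phi$ on $X$ satisfying $e^{-\epsilon}\phi\le\phi\circ\tau\le e^{\epsilon}\phi$ is called \emph{$\epsilon$-slow} if its values lie in $]0,1]$, and \emph{$\epsilon$-fast} if they lie in $[1,+\infty[$.

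The balls of $\Pj^k$ for the Fubini--Study distance are denoted $B_x(r)$. In $\C^k$, we denote by $|\cdot|$ the Hermitian norm, by $\B(r)\subset\D^k(r)$ the ball and the polydisc of radius $r$, and we set $\B:=\B(1)$. Let $\Lambda_l<\dots<\Lambda_1$ be the distinct exponents of $\mu$, let $k_j$ be their multiplicities, and let $\C^k=L_1\oplus\dots\oplus L_l$ be the splitting into consecutive coordinate subspaces of dimensions $k_j$.

\begin{thmA}
Let $\gamma\ge0$ and $\epsilon>0$ satisfy $\gamma+2\epsilon<\Lambda_l$. There are measurable $\epsilon$-slow functions $\hx\mapsto h_\hx^{-1},r_\hx,\rho_\hx$ on $X$ and, for $\hat\mu$-almost every $\hx$, an integer $n_\hx\ge1$, injective holomorphic maps
\[
\varphi_{\hx,n}:B_{x_{-n}}\big(r_\hx e^{-n(\gamma+2\epsilon)}\big)\to\D^k(\rho_\hx e^{n\epsilon})\qquad(n\ge0)
\]
and linear maps $D_{\hx,n}$ of $\C^k$ $(n\geq 0)$ with the following properties.
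\begin{enumerate}
\item One has $\varphi_{\hx,n}(x_{-n})=0$ and
\[
e^{n\gamma}\dist(u,v)\le|\varphi_{\hx,n}(u)-\varphi_{\hx,n}(v)|\le e^{n(\gamma+\epsilon)}\,h_\hx\dist(u,v).
\]
\item Each $L_j$ is preserved by $D_{\hx,n}$, and for $v\in L_j$
\[
e^{-n\Lambda_j+n(\gamma-\epsilon)}|v|\le|D_{\hx,n}v|\le e^{-n\Lambda_j+n(\gamma+\epsilon)}|v|.
\]
\item For $n\ge n_\hx$, the diagram below is well defined and commutative:
\[
\begin{CD}
B_{x_0}(r_\hx) @>{f^{-n}_\hx}>> B_{x_{-n}}\big(r_\hx e^{-n(\gamma+2\epsilon)}\big)\\
@V{\varphi_{\hx,0}}VV @VV{\varphi_{\hx,n}}V\\
\D^k(\rho_\hx) @>{D_{\hx,n}}>> \D^k(\rho_\hx e^{n\epsilon}).
\end{CD}
\]
\end{enumerate}
\end{thmA}

This contains Theorem A of \cite{BeD}, where $\epsilon<\gamma\ll\Lambda_l$ and where Item 1 has the weaker factors $e^{n(\gamma-2\epsilon)}$ and $e^{n(\gamma+3\epsilon)}$. Here $\gamma$ is a mere rescaling and may be taken equal to $0$. The corollary drawn in \cite{BeD} follows, with $e^{n\epsilon}$ in place of $e^{5n\epsilon}$.

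\begin{corA}
For $\hat\mu$-almost every $\hx$, for $n\ge n_\hx$ and $0<t\le1$, any two points $p,p'$ of $f^{-n}_\hx(B_{x_0}(tr_\hx/h_\hx))$ can be joined inside $f^{-n}_\hx(B_{x_0}(tr_\hx))$ by a smooth path of length at most $e^{n\epsilon}h_\hx\dist(p,p')$.
\end{corA}

The proofs apply word for word to any ergodic invariant probability measure with positive exponents. Indeed, the only further property we use is the integrability of $\log|\det df|$, and the integral of this function is the sum of the exponents.

\section{Proof of Theorem A}

We first read the inverse branches in adapted charts. Theorem A then reduces to a statement about contractions of the unit ball, Theorem B, which is proved in Section~\ref{secB}. Invariant null sets are discarded without comment, and slow or fast functions are set equal to $1$ on them.

\subsection{The Oseledec--Pesin theorem}

A measurable function $K:X\to\,]0,+\infty[$ is \emph{tempered} if $\frac1n\log K(\tau^n\hx)\to0$ almost everywhere as $n\to\pm\infty$. This class is stable under sums, products, maxima and composition with $\tau$. For every $\eta>0$, a tempered function has a tempered $\eta$-fast majorant (Lemma~\ref{temp} in the Appendix).

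We use the following classical result twice. It is \cite[Theorem S.2.10]{KH}, with Hermitian products in place of Euclidean ones.

\begin{thm}[Oseledec--Pesin]\label{OP}
Let $T:X\to GL_N(\C)$ be measurable, with $\log^+\|T^{\pm1}\|\in L^1(\hat\mu)$. Let $\chi_1,\dots,\chi_s$ be the distinct Lyapunov exponents of the cocycle $T^n_\hx:=T_{\tau^{n-1}\hx}\cdots T_\hx$. Split $\C^N=V_1\oplus\dots\oplus V_s$ into coordinate subspaces whose dimensions are their multiplicities. For every $\eta>0$ there is a measurable map $C:X\to GL_N(\C)$, with $\|C\|$ and $\|C^{-1}\|$ tempered, such that $C_{\tau\hx}T_\hx C_\hx^{-1}$ preserves each $V_i$ and
\[
\forall v\in V_i,\qquad e^{\chi_i-\eta}|v|\le|C_{\tau\hx}T_\hx C_\hx^{-1}v|\le e^{\chi_i+\eta}|v|.
\]
\end{thm}

\subsection{Adapted charts along orbits}

Composing the standard affine chart with unitary transformations, we get a Borel family of charts $\psi_x:\C^k\to\Pj^k$ with $\psi_x(0)=x$. There is a constant $c\ge1$ such that every $\psi_x$ is $c$-bi-Lipschitz on $\B$ and $\psi_x(\B)\supset B_x(1/c)$.

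\begin{lem}\label{charts}
Let $0<\eta<\Lambda_l/3$ and $\theta:=e^{-\Lambda_l+3\eta}$. There are a tempered function $H$ and measurable families of holomorphic maps $\Psi_\hx:\B\to\Pj^k$ and $W_\hx:\B\to\B$ such that:
\begin{enumerate}
\item[(a)] $\Psi_\hx(0)=x_0$, $\ \Psi_\hx(\B)\supset B_{x_0}(1/H(\hx))$, and
\[
2\dist(\Psi_\hx(z),\Psi_\hx(z'))\le|z-z'|\le H(\hx)\dist(\Psi_\hx(z),\Psi_\hx(z'));
\]
\item[(b)] $f\circ\Psi_{\tau\hx}\circ W_\hx=\Psi_\hx$ and $|W_\hx(z)|\le\theta|z|$ on $\B$;
\item[(c)] $A_\hx:=d_0W_\hx$ preserves each $L_j$, and $e^{-\Lambda_j-2\eta}|v|\le|A_\hx v|\le e^{-\Lambda_j+2\eta}|v|$ for $v\in L_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_\hx:=\psi_{x_{-1}}^{-1}\circ f^{-1}_\hx\circ\psi_{x_0}$. By the inverse function theorem (Lemma~\ref{inv}), $G_\hx$ maps a ball of tempered radius into $\B$, and $\log^+\|(d_0G_\hx)^{\pm1}\|$ is integrable. The cocycle $d_0G$ is inverse to the derivative cocycle of $f$, so its exponents are the $-\Lambda_j$, with multiplicities $k_j$. Let $C$ be given by Theorem~\ref{OP} for this cocycle, and set $\widetilde W_\hx:=C_{\tau\hx}\circ G_\hx\circ C_\hx^{-1}$.

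For some tempered $K\ge1$, the map $\widetilde W_\hx$ is holomorphic and bounded by $K(\hx)$ on $\B(1/K(\hx))$. On that ball the Schwarz lemma gives
\[
|\widetilde W_\hx(z)-d_0\widetilde W_\hx(z)|\le2K(\hx)^3|z|^2 .
\]
Choose a tempered $\eta$-fast function $R$ larger than $2c\|C^{-1}\|$ and than a large constant times $K^3$. As $\|d_0\widetilde W_\hx\|\le e^{-\Lambda_l+\eta}$, we get $|\widetilde W_\hx(z)|\le e^{-\Lambda_l+2\eta}|z|$ on $\B(1/R(\hx))$. Now set
\[
\Psi_\hx(z):=\psi_{x_0}\big(C_\hx^{-1}z/R(\hx)\big),\qquad
W_\hx(z):=R(\tau\hx)\,\widetilde W_\hx\big(z/R(\hx)\big),\qquad
H:=cR\|C\|.
\]
Item (a) follows from the properties of $\psi_{x_0}$ and from $R\ge2c\|C^{-1}\|$. Items (b) and (c) follow from $e^{-\eta}\le R(\tau\hx)/R(\hx)\le e^\eta$.
\end{proof}

\subsection{Theorem A from the linearization of contractions}

The next statement makes no reference to the Lyapunov spectrum.

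\begin{thmB}
Let $W_\hx:\B\to\B$ be a measurable family of holomorphic maps with invertible linear parts $A_\hx$. Assume that $|W_\hx(z)|\le\theta|z|$ and $\|A_\hx^{-1}\|\le M$ for constants $0<\theta<1\le M$. Then for every $\eta>0$ there is a tempered function $K$ and, for almost every $\hx$, there are holomorphic maps $\Phi_n:\B\to\C^k$ $(n\ge0)$ such that
\[
\Phi_n(0)=0,\qquad d_0\Phi_n=\Id,\qquad \sup_\B|\Phi_n|\le K(\hx)e^{n\eta},\qquad
\Phi_{n+1}\circ W_{\tau^n\hx}=A_{\tau^n\hx}\circ\Phi_n .
\]
\end{thmB}

Let us deduce Theorem A. Fix $\eta>0$ with $2\eta\le\epsilon$ and $3\eta<\Lambda_l-\gamma-2\epsilon$, and apply Lemma~\ref{charts} and then Theorem B. By Cauchy's estimates, there is a constant $c'$ depending only on $k$ such that $\|d_z\Phi_n-\Id\|\le c'K(\hx)e^{n\eta}|z|$ for $|z|\le1/2$. Let $h$ be a measurable $\eta$-fast majorant of $2\max\{1,H,c'K\}$. Then $\|d_z\Phi_n-\Id\|\le1/2$ on $\B(e^{-n\eta}/h_\hx)$, so that
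\begin{equation}\label{lip}
\tfrac12|z-z'|\le|\Phi_n(z)-\Phi_n(z')|\le\tfrac32|z-z'|\qquad\text{on }\B(e^{-n\eta}/h_\hx).
\end{equation}
We define
\[
r_\hx:=h_\hx^{-2},\quad \rho_\hx:=h_\hx^{-1},\quad
\varphi_{\hx,n}:=e^{n\gamma}\,\Phi_n\circ\Psi_{\tau^n\hx}^{-1},\quad
D_{\hx,n}:=e^{n\gamma}A_{\tau^{n-1}\hx}\cdots A_\hx .
\]
Since $2\eta\le\epsilon$, the functions $h^{-1},r,\rho$ are $\epsilon$-slow, and Item 2 follows from (c).

The ball $B_n:=B_{x_{-n}}(r_\hx e^{-n(\gamma+2\epsilon)})$ has radius at most $h_\hx^{-2}e^{-2n\eta}$, and $H(\tau^n\hx)\le\frac12h_\hx e^{n\eta}$. By (a), the map $\Psi_{\tau^n\hx}^{-1}$ is thus defined on $B_n$ and sends it into $\B(e^{-n\eta}/h_\hx)$. Combining (a) with \eqref{lip} gives Item 1. In particular $\varphi_{\hx,n}$ is injective and $|\varphi_{\hx,n}|<h_\hx r_\hx=\rho_\hx$ on $B_n$.

For Item 3, let $W^n:=W_{\tau^{n-1}\hx}\circ\dots\circ W_\hx$. By (b), we have $f^{-n}_\hx=\Psi_{\tau^n\hx}\circ W^n\circ\Psi_\hx^{-1}$ on $B_0$. By (a) and (b), this map sends $B_0$ into $B_{x_{-n}}(\theta^nh_\hx r_\hx)$. Since $\theta<e^{-\gamma-2\epsilon}$ and $\|D_{\hx,n}\|\to0$, both horizontal arrows are well defined from some rank $n_\hx$ on. Finally, Theorem B yields
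\[
\varphi_{\hx,n}\circ f^{-n}_\hx=e^{n\gamma}\,\Phi_n\circ W^n\circ\Psi_\hx^{-1}
=D_{\hx,n}\circ\Phi_0\circ\Psi_\hx^{-1}=D_{\hx,n}\circ\varphi_{\hx,0}.
\]
This proves Theorem A.\qed

\subsection{Proof of the Corollary}

We argue as in \cite{BeD}. The map $\varphi_{\hx,0}$ is open, so Item 1 gives
\[
\varphi_{\hx,0}\big(B_{x_0}(tr_\hx/h_\hx)\big)\subset\B(tr_\hx)\subset\varphi_{\hx,0}\big(B_{x_0}(tr_\hx)\big).
\]
Let $S\subset\B(tr_\hx)$ be the segment from $\varphi_{\hx,0}(f^n(p))$ to $\varphi_{\hx,0}(f^n(p'))$. The path $\Gamma:=f^{-n}_\hx\circ\varphi_{\hx,0}^{-1}(S)$ joins $p$ to $p'$ in $f^{-n}_\hx(B_{x_0}(tr_\hx))$. Its image $\varphi_{\hx,n}(\Gamma)=D_{\hx,n}(S)$ is a segment, so by Item 1 the length of $\Gamma$ is at most
\[
e^{-n\gamma}|\varphi_{\hx,n}(p)-\varphi_{\hx,n}(p')|\le e^{n\epsilon}h_\hx\dist(p,p').\tag*{\qed}
\]

\section{Linearization of cocycles of holomorphic contractions}\label{secB}

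We now prove Theorem B. Fix an integer $q\ge1$ such that
\[
\beta:=Me^{\eta}\theta^{q+1}<1,
\]
and write $[g]_q$ for the Taylor polynomial of order $q$ of a germ $g$ at $0$.

\subsection*{Step 1: Linearizing the jets}

Let $J$ be the vector space of polynomial maps $P:\C^k\to\C^k$ of degree at most $q$ of the form
\[
P(z)=t(P)\,z+O(|z|^2),\qquad t(P)\in\C,
\]
with the norm $\|P\|:=\sup_\B|P|$. The formula
\[
T_\hx P:=[A_\hx\circ P\circ W_\hx^{-1}]_q
\]
defines a linear automorphism of $J$, with inverse $P\mapsto[A_\hx^{-1}\circ P\circ W_\hx]_q$. Since $d_0W_\hx=A_\hx$, \emph{the linear form $t$ is invariant}: $t\circ T_\hx=t$.

The Taylor coefficients of $W_\hx$ are bounded by Cauchy's estimates. Those of the germ $W_\hx^{-1}$ are universal polynomials in the former and in the entries of $A_\hx^{-1}$. Hence $T^{\pm1}$ are measurable and bounded on $X$.

\begin{prop}\label{jets}
There is a tempered function $K_1$ and, for almost every $\hx$, an element $P\in J$ such that $t(P)=1$ and $\|T^n_\hx P\|\le K_1(\hx)e^{n\eta}$ for all $n\ge0$.
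\end{prop}

\begin{proof}
Identify $J$ with $\C^N$ and apply Theorem~\ref{OP} to $T$, with $\delta:=\eta/3$ in place of $\eta$. Decompose the element $\Id$ of $J$ as
\[
\Id=P+Q,\qquad C_\hx P\in\bigoplus_{\chi_i\le\delta}V_i,\qquad C_\hx Q\in\bigoplus_{\chi_i>\delta}V_i .
\]
Up to a constant factor due to the change of norm, we have for $n\ge0$
\[
\|T^n_\hx P\|\le\|C^{-1}_{\tau^n\hx}\|\,e^{2n\delta}\,\|C_\hx\|,\qquad
\|(T^n_{\tau^{-n}\hx})^{-1}Q\|\le\|C^{-1}_{\tau^{-n}\hx}\|\,e^{-n\sigma}\,\|C_\hx\|,
\]
where $\sigma>0$ is smaller than every positive $\chi_i-\delta$. Replacing $\|C^{-1}\|$ by a tempered $\delta$-fast majorant in the first inequality gives the required bound. The second shows that the backward orbit of $Q$ tends to $0$. As $t$ is constant along this orbit, $t(Q)=0$, and therefore $t(P)=t(\Id)=1$.
\end{proof}

\subsection*{Step 2: From jets to maps}

Fix $\hx$ and $P$ as in Proposition~\ref{jets}, and write $P_n:=T^n_\hx P$, $W_n:=W_{\tau^n\hx}$, $A_n:=A_{\tau^n\hx}$. Then $d_0P_n=\Id$ and $P_n=[A_n^{-1}\circ P_{n+1}\circ W_n]_q$. The error
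\[
R_n:=A_n^{-1}\circ P_{n+1}\circ W_n-P_n
\]
is thus $O(|z|^{q+1})$. It is bounded on $\B$ by $K_2e^{n\eta}$, where $K_2:=2Me^\eta K_1(\hx)$. By the Schwarz lemma, $|R_n(z)|\le K_2e^{n\eta}|z|^{q+1}$ on $\B$. We set
\[
\Phi_n:=P_n+R_n+\sum_{m>n}A_n^{-1}\cdots A_{m-1}^{-1}\circ R_m\circ W_{m-1}\circ\dots\circ W_n .
\]
At $z\in\B$, the term of index $m$ is bounded by
\[
M^{m-n}\,K_2e^{m\eta}\,\big(\theta^{m-n}|z|\big)^{q+1}=K_2e^{n\eta}\,\beta^{m-n}\,|z|^{q+1}.
\]
Hence $\Phi_n$ is holomorphic on $\B$, satisfies $\Phi_n(z)=z+O(|z|^2)$, and is bounded by $K(\hx)e^{n\eta}$, where $K:=\big(1+\frac{2Me^\eta}{1-\beta}\big)K_1$ is tempered.

It remains to compute $A_n^{-1}\circ\Phi_{n+1}\circ W_n$. The first term of $\Phi_{n+1}$ contributes $A_n^{-1}\circ P_{n+1}\circ W_n=P_n+R_n$, and the other terms contribute the sum over $m>n$ in the definition of $\Phi_n$. So $A_n^{-1}\circ\Phi_{n+1}\circ W_n=\Phi_n$, and Theorem B is proved.\qed

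\begin{rem}
Resonances only show in the growth of $\Phi_n$. For $0<a\le1/2$, the resonant contraction $W(z,w)=(a^2(z+w^2),aw)$ cannot be linearized by a single holomorphic chart. Yet $\Phi_n(z,w)=(z-nw^2,w)$ satisfies $\Phi_{n+1}\circ W=d_0W\circ\Phi_n$.
\end{rem}

\section{Appendix}

We prove here two standard facts used in Section 2.

\subsection{Tempered functions}

\begin{lem}\label{temp}
A function $K$ with $\log K\in L^1(\hat\mu)$ is tempered. For every $\eta>0$, a tempered function has a tempered $\eta$-fast majorant.
\end{lem}

\begin{proof}
The first assertion follows from Birkhoff's theorem. For the second, we may assume $K\ge1$. The function $K_\eta:=\sup_{n\in\Z}e^{-|n|\eta}K\circ\tau^n$ is finite almost everywhere, $\eta$-fast, and at least $K$. It is tempered because it is bounded above by the $\eta'$-fast function $K_{\eta'}$ for every $0<\eta'<\eta$.
\end{proof}

\subsection{Size of the first inverse branch}

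The following is a form of \cite[Lemme 2]{BrD}.

\begin{lem}\label{inv}
The germ $G_\hx=\psi_{x_{-1}}^{-1}\circ f^{-1}_\hx\circ\psi_{x_0}$ extends to a holomorphic map from a ball of tempered radius into $\B$, and $\log^+\|(d_0G_\hx)^{\pm1}\|\in L^1(\hat\mu)$.
\end{lem}

\begin{proof}
Let $F:=\psi_{x_0}^{-1}\circ f\circ\psi_{x_{-1}}$. By uniform continuity of $f$ and Cauchy's estimates, there is a constant $b\ge1$, independent of $\hx$, such that $F$ is holomorphic on $\B(1/b)$ and satisfies there $\|d_0F\|\le b$ and $\|d_zF-d_0F\|\le b|z|$. Let $a(\hx):=\max\{1,\|(d_0F)^{-1}\|\}$. By Cramer's rule, $a$ is at most a constant times $|\det d_0F|^{-1}$, so $\log a$ is integrable.

For $|w|<1/(4a^2b)$, the map $z\mapsto z-(d_0F)^{-1}(F(z)-w)$ is a $\frac12$-contraction of the closed ball of radius $1/(2ab)$ into itself. Its fixed point solves $F(z)=w$, depends holomorphically on $w$, and provides the extension of $G_\hx$. The radius $1/(4a^2b)$ is tempered by Lemma~\ref{temp}.
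\end{proof}

\begin{thebibliography}{BEFR}

\bibitem[AAM]{AAM} M. Abate, A. Abbondandolo, P. Majer, \emph{Stable manifolds for holomorphic automorphisms}, J. Reine Angew. Math. \textbf{690} (2014), 217--247.

\bibitem[A]{A} L. Arnold, \emph{Random dynamical systems}, Springer, 1998.

\bibitem[BeD]{BeD} F. Berteloot, C. Dupont, \emph{A distortion theorem for iterated inverse branches of holomorphic endomorphisms of $\Pj^k$}, J. Lond. Math. Soc. (2) \textbf{99} (2019), no. 1, 153--172; arXiv:1710.05590.

\bibitem[BDM]{BDM} F. Berteloot, C. Dupont, L. Molino, \emph{Normalization of bundle holomorphic contractions and applications to dynamics}, Ann. Inst. Fourier \textbf{58} (2008), no. 6, 2137--2168.

\bibitem[BrD]{BrD} J.-Y. Briend, J. Duval, \emph{Exposants de Liapounoff et distribution des points p\'eriodiques d'un endomorphisme de $\C\Pj^k$}, Acta Math. \textbf{182} (1999), no. 2, 143--157.

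\bibitem[BEFR]{BEFR} A. Brown, A. Eskin, S. Filip, F. Rodriguez Hertz, \emph{Measure rigidity for generalized u-Gibbs states and stationary measures via the factorization method}, arXiv:2502.14042.

\bibitem[DS]{DS} T.-C. Dinh, N. Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, in Lecture Notes in Math. \textbf{1998}, Springer, 2010.

\bibitem[G]{G} C. Genes, \emph{Dimension of the Green measure of skew products with dominant exponent in the fibers}, arXiv:2610.19812.

\bibitem[JV]{JV} M. Jonsson, D. Varolin, \emph{Stable manifolds of holomorphic diffeomorphisms}, Invent. Math. \textbf{149} (2002), no. 2, 409--430.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, with a supplement by A. Katok and L. Mendoza, Cambridge Univ. Press, 1995.

\bibitem[M]{M} K. Melnick, \emph{Nonstationary smooth geometric structures for contracting measurable cocycles}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 392--424.

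\end{thebibliography}
\end{document}
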